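\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fn}{\mathfrak n}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\J}{\mathcal J}
\newcommand{\N}{\mathcal N}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\av}{\operatorname{av}}
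\begin{document}
\title[A global loop group method]{A global loop group method for affine harmonic maps into Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58E20, 53C43; Secondary 22E67, 30E10, 53C35}
\keywords{Lie group; harmonic map; generalized Weierstrass type representation; Runge approximation}

\begin{abstract}
For every connected Lie group and every non-compact Riemann surface, we show that the singularities and periods in the generalized Weierstrass type representation can be removed by changing the potential arbitrarily little on a Runge set where the harmonic map is defined. This follows from a Runge theorem for harmonic maps into any complete affine locally symmetric space.
\end{abstract}
\maketitle

\section*{Introduction}
A harmonic map from a Riemann surface into a compact Lie group can be encoded in a loop of flat connections. This fact underlies the work of Uhlenbeck \cite{Uh} and Segal \cite{Se}. Dorfmeister, Pedit and Wu \cite{DPW} turned it into a construction of harmonic maps into compact symmetric spaces. One takes a holomorphic potential $\eta$, solves $d\Phi=\Phi\eta$ in a complex loop group, and reads off the map from the real factor in the Iwasawa decomposition of $\Phi$. Balan and Dorfmeister \cite{BD1,BD2} extended the decomposition and the construction to non-semi-simple groups and their symmetric spaces. Dorfmeister, Inoguchi and Kobayashi \cite{DIK} obtained this \emph{generalized Weierstrass type representation} for maps from simply-connected domains into linear Lie groups with the \emph{neutral connection} $\nabla_XY=\frac12[X,Y]$.

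Two obstacles keep the representation from being global. First, unless the Levi factor of the group is compact, the Iwasawa decomposition exists only on an open subset of the loop group, and the construction breaks down where $\Phi$ leaves this subset. Finding globally smooth solutions for non-compact targets is singled out in \cite{DIK} as an important and difficult problem. Second, on a surface with topology, the monodromy of $\Phi$ must satisfy reality and closing conditions, even for compact targets. Dorfmeister and Wang \cite{DW} proved, for semi-simple symmetric targets, that a given harmonic map on a non-compact surface has a potential defined on that surface. Their result does not produce potentials satisfying these conditions.

In this paper we show that both obstacles can always be removed. Let $G$ be any connected Lie group, linear or not, and $M$ any non-compact Riemann surface. Suppose that a potential generates a harmonic map near a compact Runge set $K\subset M$. We prove that \emph{it is a uniform limit on $K$ of holomorphic potentials on $M$ which generate smooth, single-valued harmonic maps on all of $M$}, and that the maps converge as well. Every harmonic map $M\to G$ is generated by a potential on $M$. See Theorem \ref{thm:W}.

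The main step is Theorem \ref{thm:Runge}, which holds for every complete affine locally symmetric space $N$: \emph{a continuous map $M\to N$ which is harmonic near $K$ is homotopic to a harmonic map which approximates it on $K$ and agrees with it on a given closed discrete set}. There is no assumption on the curvature or the fundamental group of $N$, and $N$ need not carry a parallel metric.

For $N=\R^n$ this is classical \cite{BS,La,Ma}. Nonlinear Runge theorems are known for holomorphic maps into Oka and Oka-1 manifolds \cite{Fo,AF}, for minimal surfaces in $\R^n$ \cite{AFL}, and for pseudo-holomorphic curves \cite{Go}. We know of no earlier theorem of this kind for general harmonic maps into a curved target, even $\mathbb S^2$ or $\mathbb H^2$. We take the induction over arcs and discs from Oka theory, and the use of unique continuation from Lax and Malgrange \cite{La,Ma}.

The difficulty is to extend a harmonic map approximately across an arc $\Gamma$ to a large disc. We choose a hyperbolic element $A$ whose centralizer determines a symmetric subspace with a global Iwasawa decomposition. The loop group method then extends, approximately, the part of the Cauchy data on $\Gamma$ which commutes with $A$. The result is a ``broken'' harmonic map. We remove the break by adding an oscillation $e^{ns}\cos(n\theta)A$, which is negligible on one side of $\Gamma$ and very large on the other. This step was suggested by harmonic maps onto ideal polygons, for which see \cite{HTTW} and the recent papers \cite{GS,LLX}.

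Our results give an abundance of global solutions. They do not give a test for whether one prescribed potential is free of singularities.

The paper is organized as follows. Section \ref{sc:pre} collects preliminaries. Broken harmonic maps are introduced in Section \ref{sc:broken} and constructed in Section \ref{sc:loop}. In Section \ref{sc:wall} we approximate them by harmonic maps. Section \ref{sc:Runge} proves the Runge theorem, Section \ref{sc:W} the global representation, and Section \ref{sc:ex} contains examples.

\section{Preliminaries}\label{sc:pre}
\subsection{Frames and the tension field}
Throughout, $M$ is a connected non-compact Riemann surface. A compact set $K\subset M$ is \emph{Runge} if $M\setminus K$ has no relatively compact component. The target $N$ is a \emph{complete locally symmetric space}, that is, a connected manifold with a geodesically complete torsion free connection whose curvature is parallel. Its universal cover is an affine symmetric space $G/H$ \cite[Chapter XI]{KN}. We denote the involution by $\sigma$ and write $\fg=\fh\oplus\fq$.

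A local \emph{frame} of a map $\varphi$ into $N$ is a map $F$ into $G$ which projects to $\varphi$. It identifies the fibers of $\varphi^*TN$ with $\fq$. Fix a conformal metric on $M$. For $\fg$-valued $1$-forms put $[\alpha\cdot\beta]=\sum_i[\alpha(e_i),\beta(e_i)]$, where $e_1,e_2$ are orthonormal, and
\[
\tau(\alpha)=\dv\alpha_\fq+[\alpha_\fh\cdot\alpha_\fq].
\]
For $\alpha=F^{-1}dF$ this is the tension field, so $\varphi$ is harmonic if and only if $\tau(\alpha)=0$. For a group valued map $\gamma$ we write $\alpha^\gamma=\Ad(\gamma^{-1})\alpha+\gamma^{-1}d\gamma$. When $\gamma=e^v$ we abbreviate this to
\begin{equation}\label{eq:gauge}
\alpha^v=e^{-\ad v}\alpha+\frac{1-e^{-\ad v}}{\ad v}\,dv.
\end{equation}
If $v$ is a section of $\varphi^*TN$, then $Fe^v$ is a frame of $\exp_\varphi v$, and $\tau(\alpha^v)$ is the tension field of this map, carried back to $\varphi$ by parallel transport. We therefore use this notation even when there is no global frame. The derivative at $v=0$ is the Jacobi operator
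\begin{equation}\label{eq:J}
\J_\alpha v=\dv(dv+[\alpha_\fh,v])+[\alpha_\fh\cdot(dv+[\alpha_\fh,v])]+[[\alpha_\fq,v]\cdot\alpha_\fq].
\end{equation}

\subsection{Basic facts from analysis}
Let $2<p<3$. On a bounded Lipschitz domain of dimension two, the inclusions $W^{1,p}\subset C^0$ and $L^{p/2}\subset W^{-1,p}$ are compact, and $L^2\subset W^{-1,p}$. Hence $\tau:L^p\to W^{-1,p}$ is a continuous quadratic polynomial. For $\alpha\in L^p$, the map $v\mapsto\alpha^v$ is smooth from $W^{1,p}$ to $L^p$, and $\J_\alpha-\Delta$ is compact from $W^{1,p}$ to $W^{-1,p}$. We also use the following standard facts.
\begin{enumerate}
\item[(a)] Weakly harmonic maps of class $W^{1,p}$ are real analytic, and for such maps $W^{1,p}$ convergence implies local $C^\infty$ convergence \cite{Mo}.
\item[(b)] On a connected open set, a solution of a linear system with principal part $\Delta$ and smooth coefficients vanishes identically if it vanishes on a non-empty open subset \cite{Ar}.
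\item[(c)] $\Delta:W_0^{1,p}\to W^{-1,p}$ is invertible on bounded plane Lipschitz domains \cite{JK}.
\item[(d)] Let $\N_n$ be maps between Banach spaces depending on $n$. Suppose that $\N_n''$ is uniformly bounded on the unit balls, that $\N_n'(0)$ has a uniformly bounded inverse, and that $\|\N_n(0)\|\to0$. Then for large $n$ there is a zero $x_n$ of $\N_n$, with $\|x_n\|\to0$. This follows from the contraction principle.
\end{enumerate}
The sign $\lesssim$ denotes an inequality up to a constant independent of the varying parameters.

\begin{Lemma}\label{lem:scalar}
There is $p\in(2,3)$ with the following property. Let $T$ be a coordinate rectangle in the $(s,\theta)$-plane and $\mu=\mu(s)\ge0$ a bounded non-decreasing function. If $u\in W^{1,2}_0(T)$ solves $-\Delta u+\mu^2u=\dv f+\mu h$ with $f,h\in L^p$, then
\[
\|du\|_p+\|\mu u\|_p\lesssim\|f\|_p+\|h\|_p,
\]
with a constant independent of $\mu$.
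\end{Lemma}
\begin{proof}
Extend $u,f,h$ by zero and $\mu$ monotonically. Put $U=|du|+\mu|u|$ and $\Theta=|f|+|h|$. Testing with $u$ gives $\|U\|_2\lesssim\|\Theta\|_2$.

Consider any concentric discs $B_r\subset B_{2r}\subset B_{4r}$, and write $\av_r$ for the average over $B_r$. Let $\bar u=\av_{4r}u$ and $\mu_*=\sup_{B_{2r}}\mu$. If $B_{2r}\subset T$ and $r\mu_*\le1$, put $k=\bar u$ and $\nu=\mu_*$. Otherwise put $k=0$ and $\nu=1/r$. Test the equation with $\chi^2(u-k)$, where $\chi$ is a cutoff between $B_r$ and $B_{2r}$. This gives
\[
\av_rU^2\lesssim\av_{2r}\big(r^{-2}|u-k|^2+\mu_*^2k^2+\Theta^2\big)
\lesssim r^{-2}\av_{4r}|u-\bar u|^2+\nu^2\bar u^2+\av_{4r}\Theta^2.
\]
By the Sobolev--Poincar\'e inequality, the first term on the right is $\lesssim(\av_{4r}|du|)^2$.

Next, $\nu|u|\le\mu|u|$ on a subset of $B_{4r}$ of area at least a fixed multiple of $r^2$. If $B_{2r}\not\subset T$, take $B_{4r}\setminus T$, where $u=0$. Otherwise take the part of $B_{4r}$ to the right of $B_{2r}$, where $\mu\ge\mu_*\ge\nu$. Average $\nu|\bar u|\le r^{-1}|u-\bar u|+\mu|u|$ over this subset. The Poincar\'e inequality gives $\nu|\bar u|\lesssim\av_{4r}U$. Thus, with an absolute constant,
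\[
(\av_rU^2)^{1/2}\lesssim\av_{4r}U+(\av_{4r}\Theta^2)^{1/2}.
\]
By Gehring's lemma \cite[Chapter V, Proposition 1.1]{Gi}, this implies $\|U\|_p\lesssim\|U\|_2+\|\Theta\|_p$ for $p$ in an absolute interval to the right of $2$.
\end{proof}
We fix this $p$ from now on.

\subsection{A hyperbolic element}
Call $A\in\fq$ \emph{hyperbolic} if $\ad A$ is diagonalizable on $\fg$ over $\R$. We allow $A=0$. Let $\fn_+$ and $\fn_-$ be the sums of the eigenspaces with positive and with negative eigenvalues, and put
\[
\fq^0=\fq\cap\ker\ad A,\qquad \fq^\perp=\fq\cap(\fn_+\oplus\fn_-)=[A,\fh],\qquad \fz=\fq^0\oplus[\fq^0,\fq^0].
\]
Then $\fq=\fq^0\oplus\fq^\perp$, and we write $v=v^0+v^\perp$. The space $\fz$ is a $\sigma$-invariant subalgebra. It commutes with $A$ and preserves $\fn_\pm$.

\begin{Lemma}\label{lem:A}
There is a hyperbolic $A$ for which the Levi factor of $\fz$ is compact.
\end{Lemma}
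\begin{proof}
Choose $A$ with $\dim\ker\ad A$ minimal. Take a $\sigma$-invariant Levi factor $\mathfrak s$ of $\fz$ \cite{Ta}, and a $\sigma$-invariant Cartan decomposition $\mathfrak s=\mathfrak k\oplus\mathfrak p$. Being a quotient of $\fz$, the algebra $\mathfrak s$ is generated by $\mathfrak s\cap\fq$. So if $\mathfrak s\ne\mathfrak k$, there is a non-zero $A'\in\mathfrak p\cap\fq$. It is diagonalizable over $\R$ in every representation of $\mathfrak s$, it commutes with $A$, and it does not centralize $\mathfrak s$. For small $\varepsilon>0$ the hyperbolic element $A+\varepsilon A'$ then has a smaller centralizer, a contradiction.
\end{proof}
Fix such an $A$, and an inner product on $\fq$ for which the eigenspaces of $(\ad A)^2$ are orthogonal. Let $Z$ be the simply-connected group with Lie algebra $\fz$, and $Z^\sigma$ the fixed point group of $\sigma$. We suppress the homomorphism $Z\to G$ in the notation.

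\section{Broken harmonic maps}\label{sc:broken}
\subsection{Definitions}
Let $L\Subset M$ be a connected Lipschitz domain. A \emph{tongue} of $L$ is a subset $T=(-1,l)\times(-b,b)$, with $l,b>0$, in a conformal coordinate $w=s+i\theta$ defined near $\overline T$, such that $L$ coincides with $\{s<l,\ |\theta|<b\}$ near $\overline T$. Put
\[
T^\pm=T\cap\{\pm s>0\},\qquad\Gamma=T\cap\{s=0\},\qquad L^-=L\setminus\overline{T^+}.
\]
The set $L^-$ is connected. We take the metric of $M$ to be $|dw|^2$ on $T$. Functions on $T$ which vanish near $s=-1$ are extended by zero.

\begin{Definition}
A \emph{broken map} on $L$ consists of the following data.
\begin{enumerate}
\item A map $\varphi:\overline{L^-}\to N$ and a frame $F_-$ of $\varphi$ over $\overline{T^-}$, both of class $W^{1,p}$ and smooth off $\overline\Gamma$.
\item A map $F_+\in W^{1,p}(T^+,Z)$.
\item A smooth curve $g:[-b,b]\to G$ with $g^{-1}g'\in\fn_+\oplus\fn_-$ and $F_-(0,\theta)=g(\theta)F_+(0,\theta)$.
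\end{enumerate}
Let $a=F_\pm^{-1}dF_\pm$ on $T^\pm$. Elsewhere let $a$ be the Maurer--Cartan form of a local frame of $\varphi$. The broken map is \emph{harmonic} if $\tau(a)=0$ on $L^-$ and $\tau(a)^0=0$ on $T$, in the sense of distributions.
\end{Definition}
On $T^+$ the form $a$ has values in $\fz$. Hence, for a harmonic broken map, $F_+Z^\sigma$ is a harmonic map into $Z/Z^\sigma$, and $\tau(a)$ is a $\fq^\perp$-valued distribution supported on $\Gamma$.

\subsection{Function spaces}
Glue $\varphi^*TN$ to $T\times\fq$ by means of $F_-$. This gives a vector bundle over $L$, in which all sections below take their values. Choose a metric and a metric connection on it which are the constant ones over $T$, and let $\Delta$ be the connection Laplacian.

For $n\in\mathbb N$ let $m_n=ne^{ns}$ on $T\cap\{s>-\frac12\}$, and $m_n=0$ elsewhere. Let $\V_n$ and $\W_n$ be the spaces $W_0^{1,p}(L)$ and $W^{-1,p}(L)$ with the norms
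\[
\|v\|_{\V_n}=\|v\|_{W^{1,p}}+\|m_nv^\perp\|_p,\qquad
\|e\|_{\W_n}=\inf\big(\|f\|_{W^{-1,p}}+\|h\|_p\big).
\]
The infimum is over all representations $e=f+m_nh$ with $h\in L^p(T,\fq^\perp)$. We also put
\[
\V_\infty=\{v\in W_0^{1,p}: v^\perp=0\text{ on }T^+\},\qquad
\W_\infty=\{\phi\in W_0^{1,p'}:\phi^\perp=0\text{ on }T^+\}^*.
\]
Thus $\W_\infty$ is a quotient of $W^{-1,p}$. In its predual, the smooth compactly supported $\phi$ with $\phi^\perp=0$ near $\overline{T^+}$ are dense. So a broken map is harmonic if and only if $\tau(a)=0$ in $\W_\infty$.

A section $v\in\V_\infty$ deforms the data to $(\exp_\varphi v,F_-e^v,F_+e^v,g)$. The matching condition in (3) persists, and $a$ becomes $a^v$.

\begin{Lemma}\label{lem:model}
The operators $\mathcal M_n=\Delta-1-m_n^2(\ad A)^2$ and $\mathcal M_\infty=\Delta-1$ are isomorphisms $\V_n\to\W_n$, $n\le\infty$, and their inverses are uniformly bounded.
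\end{Lemma}
\begin{proof}
Write the right hand side as $f+m_nh$, omitting the terms with $m_n$ if $n=\infty$. The Lax--Milgram theorem gives a unique solution with $\|v\|_{W^{1,2}}+\|m_nv^\perp\|_2\lesssim\|f\|_{W^{-1,p}}+\|h\|_p$.

Localize by a partition of unity and local trivializations. Since $L^2\subset W^{-1,p}$, the resulting lower order terms are already controlled. We may take one piece supported in $\{s>-1\}$ and the others supported away from $\{s\ge-\frac12\}$. To the latter we apply (c). For the first piece, the component along an eigenvector of $(\ad A)^2$ with eigenvalue $\kappa^2$, $\kappa\geq 0$, satisfies an equation as in Lemma \ref{lem:scalar} with $\mu=\kappa m_n$. If $n=\infty$, we use that lemma with $\mu=0$, on $T$ if $\kappa=0$ and on $T^-$ otherwise.
\end{proof}

\subsection{The linearized equation}
The Jacobi operator need not be invertible. We compensate by allowing the equation to fail on a small open set. For a finite set $P^*\subset L\setminus\Gamma$ put
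\[
\V_n^*=\{v\in\V_n:\ v=0\text{ on }P^*\cap L^-,\ \ v^0=0\text{ on }P^*\cap T^+\}.
\]
Its codimension $d$ in $\V_n$ is the same for all $n\le\infty$.

\begin{Lemma}\label{lem:control}
Let a harmonic broken map on $L$ be given. Let $P\subset L^-$ be finite, and let $E\subset L$ be an open set meeting both $L^-$ and $T^+$. There are a finite set $P^*\supset P$ and a $d$-dimensional space $\X$ of smooth sections, compactly supported in $E\setminus\Gamma$ and $\fq^0$-valued on $T^+$, such that
\[
\V^*_\infty\oplus\X\to\W_\infty,\qquad(v,c)\mapsto\J_av+c
\]
is an isomorphism. The same holds for an arbitrary smooth map $\overline L\to N$ and any non-empty open $E\subset L$, with $T=\emptyset$.
\end{Lemma}
\begin{proof}
The operator $\J_a:\V_\infty\to\W_\infty$ is a compact perturbation of $\mathcal M_\infty$, so it is Fredholm of index zero. Its kernel is a finite-dimensional space of continuous sections. We can therefore choose $P^*$ so that $\J_a$ is injective on $\V_\infty^*$. The image of $\V^*_\infty$ is then closed of codimension $d$.

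It suffices to show that this image, together with all sections of the kind allowed in $\X$, spans $\W_\infty$. Let $\phi$ annihilate both. Then $\phi=0$ on $E$, and $\phi$ solves the adjoint Jacobi equation on the connected sets $L^-\setminus P^*$ and $T^+\setminus P^*$. On the second set this is the equation of the harmonic map $F_+Z^\sigma$, which is smooth by (a). The equation is covariant under $W^{1,p}$ changes of frame, so locally we may assume that its coefficients are smooth. By elliptic regularity and (b), $\phi=0$. The case $T=\emptyset$ is the same.
\end{proof}

\section{Extension by the loop group method}\label{sc:loop}
\subsection{Loop group decompositions}
All loops are of Sobolev class $W^{1,2}$ on $\mathbb S^1$. The symbol $\Lambda^+$ denotes loops extending holomorphically to the unit disc. The subscript $\sigma$ denotes loops with $\gamma(-\lambda)=\sigma\gamma(\lambda)$. Let $Z^\C$ be the simply-connected complex group with Lie algebra $\fz^\C$. By Lemma \ref{lem:A}, $Z$ is an iterated semidirect product of a compact simply-connected group and copies of $\R$. In particular $Z\subset Z^\C$. The untwisted part of the next lemma is due to Balan and Dorfmeister \cite{BD1}.

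\begin{Lemma}\label{lem:Iwasawa}
Every $\Phi$ in the identity component of $\Lambda Z_\sigma^\C$ splits as $\Phi=FB$ with $F\in\Lambda Z_\sigma$ and $B\in\Lambda^+Z_\sigma^\C$. Locally the factors can be chosen smoothly in $\Phi$, and $F$ is unique up to right multiplication by $Z^\sigma$.
\end{Lemma}
\begin{proof}
The identity $\Lambda Z^\C=\Lambda Z\cdot\Lambda^+Z^\C$ holds for compact simply-connected groups \cite{PS,DPW}. It holds for $\R$ by Fourier expansion. It passes to a semidirect product $Z_1\ltimes Z_2$, since
\[
\gamma_1\gamma_2=F_1B_1\gamma_2=F_1(B_1\gamma_2B_1^{-1})B_1=F_1F_2B_2B_1.
\]
Hence it holds for $Z$, and consequently $\Lambda\fz^\C=\Lambda\fz+\Ad(\Phi)\Lambda^+\fz^\C$ for every $\Phi$.

If $\Phi$ is twisted, both summands are invariant under $\xi(\lambda)\mapsto\sigma\xi(-\lambda)$, and averaging gives the same identity for the twisted algebras. So all orbit maps of $\Lambda Z_\sigma\times\Lambda^+Z^\C_\sigma$ on $\Lambda Z^\C_\sigma$ are submersions. The orbits are therefore open, which proves existence and smoothness.

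Finally, a loop in $\Lambda Z\cap\Lambda^+Z^\C$ extends by reflection to a holomorphic map on the Riemann sphere. Its Maurer--Cartan form vanishes, so it is constant.
\end{proof}

For a $\fz$-valued $1$-form $a$ put $a(\lambda)=\lambda^{-1}a'_\fq+a_\fh+\lambda a''_\fq$, where primes denote the $(1,0)$- and $(0,1)$-parts. Recall that $a(\lambda)$ is flat for all $\lambda$ if and only if $a$ is flat and $\tau(a)=0$.

\subsection{Extension of potentials}
Let $T^+=(0,l)\times(-b,b)$, and let $0<b'<b$ and $0<6\delta<l$. Put
\[
D'=(2\delta,3\delta)\times I,\quad D=(2\delta,5\delta)\times I,\quad D_\infty=(2\delta,\infty)\times I,\qquad I=(-b',b').
\]

\begin{Lemma}\label{lem:loop}
Let $F_0:\overline{T^+}\to Z$ be a smooth frame of a harmonic map into $Z/Z^\sigma$. The following holds for all small $\delta$. Let $F_f\in W^{1,p}(T^+,Z)$ be a smooth family through $F_0$, with $f$ near $0$ in a Banach space, such that every $F_fZ^\sigma$ is harmonic on $D$. Then, for large $j$, there are smooth maps
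\[
f\mapsto\xi_j(f)\in W^{1,p}(D',\fz)
\]
on a fixed ball, tending to zero in $C^1$ as $j\to\infty$, such that $F_fe^{\xi_j(f)}Z^\sigma$ extends to a harmonic map on $D_\infty$.
\end{Lemma}
\begin{proof}
Put $a_f=F_f^{-1}dF_f$.

{\bf Step 1.} Let $\mathcal C$ be the Cauchy transform, a right inverse of $\partial_{\bar w}$. It is bounded from $L^p(T^+)$ to $W^{1,p}(T^+)$, also for Hilbert space valued functions. Apply the inverse function theorem to $\beta\mapsto(\partial_{\bar w}e^{\mathcal C\beta})e^{-\mathcal C\beta}$. For every $(0,1)$-form $\omega$ with values in $\Lambda^+\fz^\C_\sigma$ and small $L^p$ norm, we obtain a solution $B\in W^{1,p}(T^+,\Lambda^+Z^\C_\sigma)$ of
\begin{equation}\label{eq:dbar}
\bar\partial B\,B^{-1}=-\omega,
\end{equation}
depending smoothly on $\omega$.

Take $\omega=a_f(\lambda)''$ for $s<6\delta$, and $\omega=0$ elsewhere. This form is small when $\delta$ and $f$ are small. Call the solution $B_f$. Then $a_f(\lambda)^{B_f}=\eta_f\,dw$ for $s<6\delta$, where $\eta_f\in L^p$ contains only powers $\lambda^k$ with $k\ge-1$. By flatness $\eta_f$ is holomorphic on $D$, and $\eta_0$ is holomorphic near $\overline D$.

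{\bf Step 2.} Let $\chi(s)$ be a smooth function equal to $1$ for $s\le4\delta$ and to $0$ for $s\ge5\delta$. Extend $\eta_f|_D$ by zero and put
\[
\hat\eta_{j,f}=\chi\eta_f-e^{jw}\,\mathcal C\big(e^{-jw}\eta_f\,\partial_{\bar w}\chi\big).
\]
This function is holomorphic on $D_\infty$ and contains only powers $\lambda^k$ with $k\ge-1$. On $D'$ the difference $\epsilon_j(f)=\hat\eta_{j,f}-\eta_f$ is linear in $\eta_f$ and satisfies
\[
\|\epsilon_j(f)\|_{L^\infty(D')}\lesssim e^{-j\delta}\|\eta_f\|_{L^p(D)}.
\]
Hence $\epsilon_j\to0$ in $C^1$ on a fixed ball.

{\bf Step 3.} Fix $w_0\in D'$. Consider holomorphic $\psi\in W^{1,p}(D',\Lambda\fz^\C_\sigma)$ with $\psi(w_0)=0$. The operator $\psi\mapsto\partial_w\psi+[\eta_0,\psi]$ maps this space isomorphically onto the holomorphic $L^p$ functions. Indeed, it is conjugate to $\partial_w$ by $\Ad\Phi_0$, where $d\Phi_0=\Phi_0\eta_0\,dw$ near $\overline{D'}$. So for small $f$ and small holomorphic $\epsilon\in L^p(D')$, the implicit function theorem gives $\psi=\psi(f,\epsilon)$ with
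\[
(\eta_f\,dw)^\psi=(\eta_f+\epsilon)\,dw,\qquad\psi(f,0)=0.
\]
Using a fixed smooth Iwasawa splitting near the identity, write
\[
B_fe^\psi B_f^{-1}=e^xe^y,\qquad x\in W^{1,p}(D',\Lambda\fz_\sigma),\quad y\in W^{1,p}(D',\Lambda^+\fz^\C_\sigma).
\]
Here $x$ is smooth in $(f,\epsilon)$ and vanishes for $\epsilon=0$. Define $\xi_j(f)=x(f,\epsilon_j(f))|_{\lambda=1}$. Since the second derivatives of $x$ are bounded near $(0,0)$, we have $\xi_j\to0$ in $C^1$ on a fixed ball.

{\bf Step 4.} Let $\mathbf F:D'\to\Lambda Z_\sigma$ solve $\mathbf F^{-1}d\mathbf F=a_f(\lambda)$ with $\mathbf F(w_0)=\id$. Take $\epsilon=\epsilon_j(f)$ and put
\[
\Phi=\mathbf FB_fe^\psi=(\mathbf Fe^x)(e^yB_f).
\]
Then $\Phi^{-1}d\Phi=\hat\eta_{j,f}\,dw$, so $\Phi$ extends holomorphically to $D_\infty$. By Lemma \ref{lem:Iwasawa} it splits smoothly as $\hat F\hat B$ near every point of $D_\infty$.

The form $\hat F^{-1}d\hat F=(\hat\eta_{j,f}\,dw)^{\hat B^{-1}}$ is real and twisted, it contains no power below $\lambda^{-1}$, and its $\lambda^{-1}$-coefficient has type $(1,0)$. It therefore has the form $\hat a(\lambda)$. Thus $F_f(w_0)\hat F|_{\lambda=1}Z^\sigma$ is a well-defined harmonic map on $D_\infty$. By the uniqueness in Lemma \ref{lem:Iwasawa}, it equals $F_fe^{\xi_j(f)}Z^\sigma$ on $D'$.
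\end{proof}

\subsection{Construction of broken harmonic maps}
\begin{Proposition}\label{prop:extend}
Let $L$ have a tongue $T$, let $\varphi$ be harmonic near $\overline{L^-}$, and let $P\subset L^-$ be finite. There are harmonic broken maps on $L$ whose first components $\varphi_j$ agree with $\varphi$ on $P$ and converge to $\varphi$ in $W^{1,p}(L^-)$.
\end{Proposition}
\begin{proof}
{\bf Step 1.} We first construct a harmonic broken map with a short tongue. Choose $b_1$ slightly larger than $b$. Take a frame $F_-$ of $\varphi$ which is parallel along $\{s=0,\ |\theta|\le b_1\}$ and along the lines $\theta=\mathrm{const}$. It is real analytic, and $\alpha=F_-^{-1}dF_-$ has values in $\fq$ on $s=0$.

We look for $a=a_s\,ds+a_\theta\,d\theta$ with $a_s\in\fq^0$ and $a_\theta\in\fz$. Flatness and $\tau(a)=0$ read
\[
\partial_sa_\theta=\partial_\theta a_s-[a_s,a_\theta],\qquad
\partial_sa_s=-\partial_\theta(a_\theta)_\fq-[(a_\theta)_\fh,(a_\theta)_\fq].
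\]
By the Cauchy--Kovalevskaya theorem there is a solution on some rectangle $[0,l_1]\times[-b_1,b_1]$ with $a_s=\alpha_s^0$ and $a_\theta=\alpha_\theta^0$ on $s=0$. Integrate it to a map $F_+$ into $Z$, and put $g=F_-F_+^{-1}$ on $s=0$. Then
\[
g^{-1}g'=\Ad(F_+)\alpha_\theta^\perp\in\fn_+\oplus\fn_-.
\]
The $\fq^0$-component of $(a_s)_\fq$ does not jump across $s=0$. So we have a harmonic broken map on a slight enlargement $L_1$ of $\overline{L^-}$, with tongue $T_1=(-1,l_1)\times(-b_1,b_1)$.

{\bf Step 2.} Choose $b<b'<b''<b_1$. Apply Lemma \ref{lem:control} on $L_1$ with $E=T_1\cap\{|\theta|>b''\}$. Let $\delta$ be as in Lemma \ref{lem:loop} for $F_+$ on $T_1^+$. Let $\mathcal F\subset W^{-1,p}(L_1)$ be the closed subspace of $\fq^0$-valued distributions supported in $[\delta,2\delta]\times[-b',b']$. For small $f\in\mathcal F$, the inverse function theorem gives $(v_f,c_f)\in\V_\infty^*\oplus\X$, smooth in $f$ and zero at $f=0$, with
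\[
\tau(a^{v_f})+c_f=f\quad\text{in }\W_\infty.
\]
The family $F_f=F_+e^{v_f}$ satisfies the hypothesis of Lemma \ref{lem:loop}. By a fixed bounded linear operator, extend $\xi_j(f)$ to a function with compact support in $T_1^+\cap\{s>\delta\}$, denoted by the same symbol. Put
\[
e_j(f)=\tau\big((a^{v_f})^{\xi_j(f)}\big)-\tau(a^{v_f}).
\]
This is a $\fq^0$-valued distribution supported in $\{s>\delta\}$. It vanishes on $D'$, because both terms do. Moreover $e_j\to0$ in $C^1$ on a fixed ball.

{\bf Step 3.} Let $\chi_0\in C_c^\infty((0,3\delta)\times(-b',b'))$ be equal to $1$ on $[\delta,\frac52\delta]\times[-b,b]$. Then $\chi_0e_j(f)\in\mathcal F$. For large $j$ the map $f\mapsto-\chi_0e_j(f)$ is a contraction of a small ball, and its fixed point $f_j$ tends to zero. For $f=f_j$ the data
\[
\exp_\varphi v_f,\qquad F_-e^{v_f},\qquad F_+e^{v_f}e^{\xi_j(f)},\qquad g
\]
have tension $(1-\chi_0)e_j(f)-c_f$ in $\W_\infty$. This vanishes on $L\setminus\{s\ge\frac52\delta\}$.

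By Lemma \ref{lem:loop}, the map into $Z/Z^\sigma$ continues harmonically from $D'$ to $D_\infty$. As $D_\infty$ is a half-strip, its frame can be continued beyond $s=\frac52\delta$ as well. We obtain a harmonic broken map on $L$, and the required smoothness off $\overline\Gamma$ follows from (a). Finally, $v_{f_j}\to0$ and $v_{f_j}=0$ on $P$.
\end{proof}

\section{Removing the break}\label{sc:wall}
In this section we fix a harmonic broken map $(\varphi,F_-,F_+,g)$ on $L$.

\subsection{Approximate solutions}
Let $\chi$ be a smooth cutoff equal to $0$ on $(-\infty,-\frac34]$ and to $1$ on $[-\frac12,\infty)$. Put
\[
t_n=\chi(s)\,e^{ns}\cos n\theta.
\]
For $s>-\frac12$ we have $\Delta t_n=0$ and $|dt_n|=m_n$. For $s\le-\frac12$ we have $t_n\to0$ in $C^2$. Also $|dt_n|\to0$ uniformly on $\{s\le-n^{-1/2}\}$.

Write $g^{-1}g'=\gamma_++\gamma_-$ with $\gamma_\pm\in\fn_\pm$. Let $\rho$ be a smooth $2\pi$-periodic function of mean value $1$, supported where $\cos\ge\frac12$. Define $g_n(\theta)$ by
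\[
g_n^{-1}g_n'=\rho(n\theta)\gamma_++\rho(n\theta+\pi)\gamma_-,\qquad g_n(0)=g(0).
\]
The curve $y_n=g_ng^{-1}$ satisfies
\[
y_n^{-1}y_n'=(\rho(n\theta)-1)\Ad(g)\gamma_++(\rho(n\theta+\pi)-1)\Ad(g)\gamma_-.
\]
The right hand side is bounded. Its primitive $\Theta_n$ with $\Theta_n(0)=0$ is $O(1/n)$, by integration by parts. Hence $y_ne^{-\Theta_n}$ has logarithmic derivative $O(1/n)$. It follows that $\log y_n=O(1/n)$, with bounded derivative. Therefore
\[
Y_n=\exp\big(\chi(ns)\log y_n(\theta)\big)
\]
has uniformly bounded first derivatives and equals $\id$ for $s\le-1/n$. Define
\[
F_n=Y_nF_-e^{t_nA}\ \text{ on }T^-,\qquad F_n=g_nF_+e^{t_nA}\ \text{ on }T^+.
\]
The two expressions agree on $\Gamma$, and $F_n=F_-$ near $s=-1$. So $F_n$ is a frame over $T$ of a $W^{1,p}$ map $u_n:L\to N$ which equals $\varphi$ outside $T$. Through $F_n$ we identify $u_n^*TN$ with the bundle of Section \ref{sc:broken}. Write
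\[
F_n^{-1}dF_n=A\,dt_n+a_n,
\]
and put $a_n=a$ outside $T$.

\begin{Lemma}\label{lem:an}
We have $a_n\to a$ in $L^p(T)$.
\end{Lemma}
\begin{proof}
On $T^-$,
\[
a_n=\Ad(e^{-t_nA})\big(a+\Ad(F_-^{-1})Y_n^{-1}dY_n\big).
\]
There $|t_n|\le1$ and $t_n\to0$ pointwise, while $Y_n^{-1}dY_n$ is bounded and supported in $\{s\ge-1/n\}$. So dominated convergence applies.

On $T^+$, since $F_+$ commutes with $e^{t_nA}$,
\[
a_n-a=\Ad(F_+^{-1})\Ad(e^{-t_nA})\big(\rho(n\theta)\gamma_++\rho(n\theta+\pi)\gamma_-\big)\,d\theta.
\]
The term with $\gamma_\pm$ occurs only where $\pm t_n\ge\frac12e^{ns}$, and there $\Ad(e^{-t_nA})$ contracts $\fn_\pm$. Hence $|a_n-a|\lesssim\exp(-\kappa e^{ns})$ for some $\kappa>0$.
\end{proof}
The forms $[a_\fh,A]$ and $a_\fq^\perp$ vanish on $T^+$. So the lemma implies
\begin{equation}\label{eq:layer}
\big\|[a_{n,\fh},A]\big\|_{L^p(s>-n^{-1/2})}+\big\|a_{n,\fq}^\perp\big\|_{L^p(s>-n^{-1/2})}\to0.
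\end{equation}

\subsection{Exact solutions}
\begin{Proposition}\label{prop:wall}
Let $P\subset L\setminus\overline T$ be finite, and let $E\subset L$ be an open set meeting $L^-$ and $T^+$. For large $n$ there are maps $\varphi_n:L\to N$ which are harmonic on $L\setminus\overline E$, agree with $\varphi$ on $P$, and converge to $\varphi$ in $W^{1,p}(L\setminus\overline T)$.
\end{Proposition}
\begin{proof}
Take $P^*$ and $\X$ from Lemma \ref{lem:control}. Define
\[
\N_n:\V_n^*\oplus\X\to\W_n,\qquad\N_n(v,c)=\tau\big((A\,dt_n+a_n)^v\big)+c.
\]
We verify the three hypotheses of (d). A zero $(v_n,c_n)$ of $\N_n$ with norm tending to zero then gives the required map $\varphi_n=\exp_{u_n}v_n$.

{\bf Step 1: the second derivative.} By \eqref{eq:gauge}, $(A\,dt_n+a_n)^v=A\,dt_n+\beta_n(v)$, where
\[
\beta_n(v)=a_n^v+\frac{1-e^{-\ad v}}{\ad v}\,[A,v^\perp]\,dt_n.
\]
We have $\|v\|_\infty+\|[A,v^\perp]dt_n\|_p\lesssim\|v\|_{\V_n}$. So $\beta_n:\V_n\to L^p$ and its first two derivatives are bounded on the unit ball, uniformly in $n$. Moreover
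\begin{equation}\label{eq:N}
\N_n(v,c)=(\Delta t_n)A+\tau(\beta_n(v))+[\beta_n(v)_\fh\cdot A\,dt_n]+c.
\end{equation}
Since $[\fh,A]=\fq^\perp$ and $|dt_n|\le m_n+o(1)$, the linear map $\beta\mapsto[\beta_\fh\cdot A\,dt_n]$ is uniformly bounded from $L^p$ to $\W_n$. Hence $\N_n''$ is uniformly bounded on the unit ball.

{\bf Step 2: the error.} Put $v=0$ and $c=0$ in \eqref{eq:N}. The first term tends to zero uniformly. The third tends to zero in $\W_n$: use \eqref{eq:layer} where $s>-n^{-1/2}$, and $|dt_n|\to0$ elsewhere. By Lemma \ref{lem:an}, $\tau(a_n)-\tau(a)\to0$ in $W^{-1,p}$.

It remains to treat $\tau(a)$, which is $\fq^\perp$-valued and supported on $\Gamma$. Let $\zeta_n=\zeta(ns)$, where $\zeta\in C_c^\infty(-1,1)$ equals $1$ near $0$. Then
\[
\tau(a)=\zeta_n\tau(a)^\perp=\dv(\zeta_na_\fq^\perp)-a_\fq^\perp(\nabla\zeta_n)+\zeta_n[a_\fh\cdot a_\fq]^\perp.
\]
The first and last terms tend to zero in $W^{-1,p}$. Since $|d\zeta_n|\lesssim m_n$, the middle term has $\W_n$ norm $\lesssim\|a\|_{L^p(|s|<1/n)}$. Thus $\|\N_n(0)\|_{\W_n}\to0$.

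{\bf Step 3: the first derivative.} Put $z_n=a_{n,\fq}(\nabla t_n)$. Expanding the last term of \eqref{eq:J}, we get
\begin{equation}\label{eq:lin}
\N_n'(0)(v,c)=\J_av-m_n^2(\ad A)^2v+\mathcal B_nv+\mathcal R_nv+c,
\end{equation}
where
\begin{align*}
\mathcal B_nv&=[[z_n,v],A]+[[A,v],z_n^0],\\
\mathcal R_nv&=(\J_{a_n}-\J_a)v+(m_n^2-|dt_n|^2)(\ad A)^2v+[[A,v^\perp],z_n^\perp].
\end{align*}
The section $\mathcal B_nv$ has values in $\fq^\perp$, and $|\mathcal B_nv|\lesssim|dt_n||a_n||v|$. Hence
\begin{equation}\label{eq:B}
\|\mathcal B_nv\|_{\W_n}\lesssim\|v\|_\infty.
\end{equation}
The norm of $\mathcal R_n:\V_n\to W^{-1,p}$ tends to zero. This is clear for its first two terms. The last term is estimated in $L^{p/2}$. Where $s>-n^{-1/2}$ we use H\"older's inequality with the factors $m_nv^\perp$ and $a^\perp_{n,\fq}$, and then \eqref{eq:layer}. Elsewhere $|dt_n|\to0$.

For fixed $n$, the operator \eqref{eq:lin} differs from $\mathcal M_nv$ by a compact operator. As $\dim\X$ equals the codimension of $\V_n^*$, it has index zero. So it suffices to bound it from below, uniformly for large $n$. Otherwise, along a subsequence, there are $(v_n,c_n)$ of norm one with $\|\N_n'(0)(v_n,c_n)\|_{\W_n}\to0$. We may assume that $c_n\to c$, and that $v_n\to v$ weakly in $W^{1,p}$ and uniformly. Since $m_n\ge n$ on $T^+$, we have $v\in\V_\infty^*$.

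Test \eqref{eq:lin} against a smooth compactly supported $\phi$ with $\phi^\perp=0$ near $\overline{T^+}$. Then $m_n\phi^\perp\to0$ uniformly. So $\phi$ is uniformly bounded as a functional on $\W_n$, and the second, third and fourth terms of \eqref{eq:lin} disappear in the limit. We obtain $\J_av+c=0$ in $\W_\infty$. By Lemma \ref{lem:control}, $v=0$ and $c=0$.

Now $(\J_a-\Delta+1)v_n\to0$ in $W^{-1,p}$ by compactness, and $\|\mathcal B_nv_n\|_{\W_n}\to0$ by \eqref{eq:B}. Hence \eqref{eq:lin} gives $\|\mathcal M_nv_n\|_{\W_n}\to0$. By Lemma \ref{lem:model}, $\|v_n\|_{\V_n}\to0$, a contradiction.
\end{proof}

\section{Runge approximation}\label{sc:Runge}
\subsection{Attaching arcs and discs}
\begin{Lemma}\label{lem:arcs}
Let $f:M\to N$ be smooth, and harmonic near a compact set $K$. Let $\Sigma$ be a finite union of compact smooth arcs and points, and let $P\subset K\cup\Sigma$ be finite. There are maps $f_j$, each harmonic on some neighborhood of $K\cup\Sigma$ and equal to $f$ on $P$, which converge to $f$ uniformly near $K\cup\Sigma$ and in $C^\infty$ near $K$.
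\end{Lemma}
\begin{proof}
Enlarge $K$ slightly. Choose a connected smooth domain $L\Subset M$ containing $K\cup\Sigma$, and a disc $E\subset L$ whose closure misses $K\cup\Sigma$. Let $\alpha$ be the Maurer--Cartan form of local frames of $f$, and let $U_j$ be open sets decreasing to $K\cup\Sigma$. As $\tau(\alpha)=0$ on $K$ and $\Sigma$ has area zero, $1_{U_j}\tau(\alpha)\to0$ in $L^p$. By Lemma \ref{lem:control} with $T=\emptyset$ and the inverse function theorem, the equation
\[
\tau(\alpha^v)+c=(1-1_{U_j})\tau(\alpha)
\]
has solutions $(v_j,c_j)\to0$ in $\V_\infty^*\oplus\X$. Take $f_j=\exp_fv_j$ and use (a).
\end{proof}

\begin{Proposition}\label{prop:disc}
Let $\Omega\subset M$ be a compact connected domain with piecewise smooth boundary. Let $\Omega_1$ be obtained from $\Omega$ by attaching a closed disc along a boundary arc, and let $P\subset\Omega$ be finite. Every map $\varphi$ harmonic near $\Omega$ is a $C^\infty$ limit near $\Omega$ of maps which are harmonic near $\Omega_1$ and agree with $\varphi$ on $P$.
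\end{Proposition}
\begin{proof}
Let $\varphi$ be harmonic on the open set $U\supset\Omega$. Thicken $\Omega_1$ slightly to a smooth compact domain $\Omega_2$. A cross-cut parallel to the attaching arc cuts off from $\Omega_2$ a closed disc $Q$ with $Q\cap\Omega=\emptyset$ and $\overline{\Omega_2\setminus Q}\subset U$.

Map $Q$ conformally onto a rectangle whose left side is the cross-cut. After a dilation and a translation, the left side is $s=-2$ and the part $s\le0$ lies in $U$. Removing a thin neighborhood of $\partial\Omega_2$, we obtain a domain $L\supset\Omega_1$ with a tongue $T$ such that $\overline{L^-}\subset U$ and $\overline T\cap\Omega=\emptyset$. Let $E\subset T$ be a strip along the side $\theta=b$, so thin that $\overline E\cap\Omega_1=\emptyset$.

Apply Proposition \ref{prop:extend}, and then Proposition \ref{prop:wall} to each of the resulting broken maps. A diagonal sequence has the required properties, by (a).
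\end{proof}

\subsection{The approximation theorem}
\begin{Theorem}\label{thm:Runge}
Let $M$ be a non-compact Riemann surface and $N$ a complete affine locally symmetric space. Let $K\subset M$ be a compact Runge set, possibly empty, and $S\subset M$ a closed discrete set. Let $f:M\to N$ be continuous, and harmonic near $K$. Then there are harmonic maps $\varphi_j:M\to N$ such that:
\begin{enumerate}
\item $\varphi_j\to f$ in $C^\infty$ on a neighborhood of $K$.
\item $\varphi_j=f$ on $S$.
\item $\varphi_j$ is homotopic to $f$ relative to $S$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Choose a smoothly bounded compact Runge neighborhood $K_0$ of $K$ near which $f$ is harmonic. Continue it to an exhaustion $K_0\Subset K_1\Subset\cdots$ by smoothly bounded compact Runge domains, connected for $i\ge1$, whose boundaries miss $S$. Put $f_0=f$.

Suppose that $f_i:M\to N$ is continuous, and harmonic near $K_i$. After a homotopy relative to $S$ and to a neighborhood of $K_i$, it is smooth. Since $K_i$ is Runge, $K_{i+1}$ arises from $K_i$ by attaching handles of index $0$ and $1$. So there is a finite graph $\Sigma$ in the interior of $K_{i+1}$ such that $K_{i+1}$ arises from any thin regular neighborhood $\Omega$ of $K_i\cup\Sigma$ by adding boundary collars. By adding arcs we arrange that $K_i\cup\Sigma$ contains $P=S\cap K_{i+1}$. Each collar can be added by attaching two discs in succession along boundary arcs.

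Apply Lemma \ref{lem:arcs}, and then Proposition \ref{prop:disc} finitely many times. We obtain a map $f_{i+1}$, harmonic near $K_{i+1}$ and equal to $f_i$ on $P$. It is as close to $f_i$ as we wish, uniformly on $\Omega$ and in $C^\infty$ on $K_i$.

The two maps are joined on $\Omega$ by a short homotopy relative to $P$. As $\Omega$ is a deformation retract of $K_{i+1}$, this extends to a homotopy between them on $K_{i+1}$. The homotopy extension property now extends $f_{i+1}$ from a neighborhood of $K_{i+1}$ to $M$, together with a homotopy from $f_i$ relative to $S$.

Given $j$, make the $i$-th step smaller than $2^{-i-j}$ in $C^{i+j}(K_i)$, and let its homotopy move the points of $K_i$ by less than $2^{-i-j}$. Here we measure by means of a proper embedding of $N$ into a Euclidean space. Then $f_i$ converges locally in $C^\infty$ to a harmonic map $\varphi_j$, and the concatenated homotopies converge as well.
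\end{proof}

\section{Generalized Weierstrass type representation}\label{sc:W}
\subsection{Potentials}
In this section $G$ denotes the target, an arbitrary connected Lie group with Lie algebra $\fg$. With the neutral connection it is the complete symmetric space $(G\times G)/G$, so Theorem \ref{thm:Runge} applies. By \cite[Section 3]{DIK}, a map $\varphi$ with $\alpha=\varphi^{-1}d\varphi$ is harmonic if and only if
\[
\alpha_\lambda=\tfrac12(1-\lambda^{-1})\alpha'+\tfrac12(1-\lambda)\alpha''
\]
is flat for all $\lambda\in\mathbb S^1$. Let $G^\C$ be the simply-connected complex group with Lie algebra $\fg^\C$. We do not require $G$ to map into $G^\C$.

\begin{Definition}
A \emph{holomorphic potential} on an open set $U\subset M$ is a holomorphic $\Lambda\fg^\C$-valued $1$-form $\eta=\sum_{k\ge-1}\lambda^k\eta_k$. It \emph{generates} the harmonic map $\varphi:U\to G$ if $\eta=(\alpha_\lambda)^B$ for a smooth map $B:U\to\Lambda^+G^\C$.
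\end{Definition}
In this case a solution of $d\Phi=\Phi\eta$ on the universal cover splits everywhere as $\Phi=FB$, where $F$ is the extended solution, $F^{-1}d F=\alpha_\lambda$. So $\Phi$ never leaves the Iwasawa big cell, and the map it produces is single-valued on $U$. This is the construction of \cite[Section 5]{DIK}, where potentials are written as pairs $(\eta(\lambda),\eta(-\lambda))$. By the local Iwasawa splitting, every potential generates a harmonic map near any given point.

\subsection{The global representation}
Part (1) below is the argument of \cite{DW}, applied to an arbitrary group. Part (2) is the new assertion.

\begin{Theorem}\label{thm:W}
Let $G$ be a connected Lie group with the neutral connection, and $M$ a non-compact Riemann surface.
\begin{enumerate}
\item Every harmonic map $M\to G$ is generated by a holomorphic potential on $M$.
\item Let $K\subset M$ be a compact Runge set, and let $\eta$ generate a harmonic map $\varphi$ on a neighborhood of $K$. There are holomorphic potentials $\eta_j$ on $M$ which generate harmonic maps $\varphi_j:M\to G$ on all of $M$, such that $\eta_j\to\eta$ and $\varphi_j\to\varphi$ uniformly on $K$.
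\end{enumerate}
In {\rm(2)}, if $f:M\to G$ is any continuous map equal to $\varphi$ near $K$, then the $\varphi_j$ can be taken homotopic to $f$ and equal to $f$ on a given closed discrete set.
\end{Theorem}
\begin{proof}
(1) As in \eqref{eq:dbar}, the equation $\bar\partial B\,B^{-1}=-\alpha''_\lambda$ has local solutions $B_i$ in $\Lambda^+G^\C$, which are smooth by elliptic regularity. The maps $B_i^{-1}B_k$ form a holomorphic cocycle, which is topologically trivial. By Bungart's theorem \cite{Bu}, a topologically trivial holomorphic principal bundle over a Stein manifold, with a complex Banach Lie group as structure group, is holomorphically trivial. So there is a global solution $B$. The form $(\alpha_\lambda)^B$ is flat and of type $(1,0)$, hence it is a holomorphic potential.

(2) Let $\eta=(\alpha_\lambda)^B$ near $\overline V$, where $V$ is a smoothly bounded neighborhood of $K$ with compact Runge closure. Since $M$ arises from $\overline V$ by attaching handles of index at most one, and $G$ is connected, a continuous extension $f$ of $\varphi$ exists. If $f$ is prescribed, we take $V$ so small that $f=\varphi$ near $\overline V$. Theorem \ref{thm:Runge} gives harmonic maps $\varphi_j:M\to G$ converging smoothly to $\varphi$ on $\overline V$, with the stated additional properties. Let $\alpha_j$ be their Maurer--Cartan forms.

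The $(0,1)$-part of $(\alpha_{j,\lambda})^B$ has values in $\Lambda^+\fg^\C$ and tends to zero on $\overline V$. The operator $\bar\partial$ has a bounded right inverse $L^p(V)\to W^{1,p}(V)$. So, as in \eqref{eq:dbar}, there are maps $B_j\to B$ in $W^{1,p}(V,\Lambda^+G^\C)$ for which $(\alpha_{j,\lambda})^{B_j}$ is a holomorphic potential on $V$. These potentials converge to $\eta$ in $L^p$, hence uniformly on $K$.

Let $\hat B_j:M\to\Lambda^+G^\C$ be given by (1) for $\varphi_j$. Then $\gamma_j=\hat B_j^{-1}B_j$ is holomorphic on $V$. It suffices to approximate $\gamma_j$, uniformly on a compact Runge neighborhood $K'\subset V$ of $K$, by holomorphic maps $\hat\gamma_j:M\to\Lambda^+G^\C$. Indeed, we may then take $\eta_j=(\alpha_{j,\lambda})^{\hat B_j\hat\gamma_j}$.

Subdividing the homotopy $\gamma_j(r\lambda)$, $0\le r\le1$, we write
\[
\gamma_j=\gamma_j|_{\lambda=0}\;e^{\zeta_1}\cdots e^{\zeta_k}\quad\text{near }K',
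\]
with holomorphic $\Lambda^+\fg^\C$-valued functions $\zeta_i$. These can be approximated by Runge's theorem. The first factor has values in the connected complex Lie group $G^\C$. By Grauert's Oka principle \cite[Chapter 5]{Fo}, a holomorphic map from a neighborhood of a Runge set in $M$ into such a group is a uniform limit on that set of holomorphic maps on $M$. This completes the proof.
\end{proof}

\section{Examples}\label{sc:ex}
\subsection{The group $\mathrm{SU}_{1,1}$}
Consider on $\C$ the potential $\eta=\lambda^{-1}\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)dz$. For $|z|<1$ the Iwasawa decomposition of $\Phi=\left(\begin{smallmatrix}1&\lambda^{-1}z\\0&1\end{smallmatrix}\right)$ is $\Phi=FB$, with
\[
F=\frac1{\sqrt{1-|z|^2}}\begin{pmatrix}1&\lambda^{-1}z\\\lambda\bar z&1\end{pmatrix},\qquad
B=\frac1{\sqrt{1-|z|^2}}\begin{pmatrix}1&0\\-\lambda\bar z&1-|z|^2\end{pmatrix}.
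\]
The resulting harmonic map is
\[
\varphi=F|_{\lambda=-1}F|_{\lambda=1}^{-1}=\frac1{1-|z|^2}\begin{pmatrix}1+|z|^2&-2z\\-2\bar z&1+|z|^2\end{pmatrix}.
\]
It blows up on the unit circle, although $\eta$ is entire. By Theorem \ref{thm:W}, on every disc $|z|\le r<1$ the potential $\eta$ is a uniform limit of entire potentials which generate smooth harmonic maps $\C\to\mathrm{SU}_{1,1}$ converging to $\varphi$ on that disc.

\subsection{Symmetric and locally symmetric targets}
Theorem \ref{thm:Runge} applies to spheres, hyperbolic spaces, de Sitter and anti-de Sitter spaces, and closed hyperbolic manifolds.

\begin{Corollary}
Let $N$ be a complete affine locally symmetric space.
\begin{enumerate}
\item Every harmonic map from the unit disc to $N$ is a locally uniform limit of harmonic maps $\C\to N$.
\item For every non-compact Riemann surface $M$, each homotopy class of maps $M\to N$ contains a harmonic map with dense image.
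\end{enumerate}
\end{Corollary}
\begin{proof}
For (1), take for $K$ the closed discs of radius $r<1$. For (2), take $K=\emptyset$ and $S$ infinite, and deform a given map near the points of $S$ so that $f(S)$ is dense.
\end{proof}

\begin{Remark}
The hypotheses that $M$ is non-compact, that $K$ is Runge and that $N$ is complete cannot be dropped. Harmonic functions on a compact surface are constant. The function $\log|z|$ cannot be approximated on an annulus around $0$ by entire harmonic functions. Finally, if $N$ is a bounded interval, every harmonic map $\C\to N$ is constant.
\end{Remark}

\end{document}
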